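# Smooth Convex Bodies as Sums of Two Indecomposable Bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in dimension $n\ge 3$, every convex body with $C^2$ boundary of positive curvature is the Minkowski sum of two indecomposable convex bodies. In the sense of Baire category, most decompositions of such a body are of this kind. The two summands are strictly convex and can be taken of class $C^{1,\alpha}$ for any $\alpha<1$, which is optimal. We also prove that most bodies of constant width are indecomposable, so that the Euclidean ball has the form $A+(-A)$ with $A$ indecomposable. Our main tool is a rigidity criterion for convex functions that are infinitely curved across a dense family of hyperplanes.

## 1. Introduction

Under Minkowski addition, the convex bodies of $\mathbb R^n$ form a convex cone. Modulo translations, its extreme rays consist of the *indecomposable* bodies, those whose only summands are their own homothetic copies. A basic problem, going back to Gale [Gal54], is to understand how a given body $K$ is assembled from these pieces. In its simplest form, it asks for a representation
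$$K=A_1+\dots+A_N,\qquad A_1,\dots,A_N\ \text{indecomposable}. \tag{1}$$

Two cases are classical. Every polytope has such a representation, and there is an extensive theory of indecomposable polytopes [She63, Kal82]. In the plane, the only indecomposable bodies are points, segments and triangles [Mey72, Sil73], so a disc is not even a countable sum of them.

For $n\ge3$ there are many more indecomposable bodies. They include the simplicial polytopes, and a Baire argument based on this fact shows that most convex bodies are indecomposable [Sch14, Section 3.2]. Extreme convex functions of several variables are similarly abundant [Joh74, Bro78]. These results approximate a given body, but they do not decompose it. Choquet's theorem does decompose it, but only as an integral. For smooth bodies, the following observations show why (1) is delicate.

1. A body with a sufficiently smooth piece of boundary is decomposable [Sal72]. This rules out the familiar summands of the ball, such as finite intersections of congruent balls.
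2. Every summand of a strictly convex body is strictly convex. Simplicial polytopes, on which the usual Baire argument rests, are therefore unavailable.
3. Bodies of constant width are natural summands of the ball. Hynd [Hyn25] showed that Meissner polyhedra are extreme within this class, and Bárány and Schneider [BS15] determined the curvature of its typical members. However, extremality in this class is weaker than indecomposability. Meissner polyhedra have spherical faces, so they are decomposable.

As far as we know, it has remained open whether (1) is possible for any body with $C^2$ boundary. We have not even found in the literature an indecomposable summand of the ball other than a point.

In this paper we solve (1), with the optimal number $N=2$, for every body with $C^2$ boundary of positive curvature and every $n\ge3$. After some preliminaries (Section 2), we prove a rigidity criterion for convex functions (Section 3). We then show that locally rigid bodies are dense among the summands of a given smooth body (Theorem 11 in Section 4). Finally, we combine this density result with Baire's theorem to obtain the decomposition, together with its versions for symmetric bodies and bodies of constant width (Theorem 12 in Section 5).

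## 2. Preliminaries

Throughout, $n\ge3$ and $m=n-1$. A convex body is a nonempty compact convex subset of $\mathbb R^n$. "Homogeneous" means positively homogeneous of degree one, and differentiability of homogeneous functions always refers to $\mathbb R^n\setminus\{0\}$.

### 2.1. Support functions

We write $h_A(u)=\max_{z\in A}\langle z,u\rangle$ for the support function of $A$.

**Definition 1 (Indecomposability).** A convex body $A$ is a *summand* of $K$ if $K=A+A'$ for a convex body $A'$, which we denote by $K\ominus A$. A convex body $A$ is *indecomposable* if each of its summands has the form $\lambda A+a$, with $\lambda\ge0$ and $a\in\mathbb R^n$.

We say that $K$ is of class $C^2_+$ if its boundary is a $C^2$ hypersurface with positive Gauss curvature. The following facts can be found in [Sch14, Roc70].

**Proposition 2.**

1. Support functions are exactly the convex homogeneous functions, and $h_{A+A'}=h_A+h_{A'}$. In particular, $A$ is a summand of $K$ if and only if $h_K-h_A$ is convex.
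2. The Hausdorff distance $\max_{S^{n-1}}|h_A-h_{A'}|$ is complete, and bounded sequences of convex bodies have convergent subsequences.
3. If $h_A$ is differentiable, then $\nabla h_A(u)$ is the only point of $A$ with outer normal $u$. If, in addition, $\nabla h_A$ is injective on $S^{n-1}$, then $A$ has interior points, is smooth (of class $C^1$) and strictly convex, and its Gauss map is the inverse of $\nabla h_A|_{S^{n-1}}$.
4. $K$ is of class $C^2_+$ if and only if $h_K$ is $C^2$ and $h_K-r|\cdot|$ is convex for some $r>0$.
5. If the sum of two convex functions on an open set is differentiable, then both are $C^1$. If differentiable convex functions converge locally uniformly to a differentiable function, then their gradients converge locally uniformly.

We shall use three elementary tests for convexity.

**Lemma 3.**

1. A continuous function on $\mathbb R^m$ is convex if, at every point, it is touched from below by a $C^2$ function whose Hessian at that point is nonnegative.
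2. A homogeneous function $h$ is convex on $\{u_n<0\}$ if and only if $x\mapsto h(x,-1)$ is convex on $\mathbb R^m$.
3. A continuous homogeneous function on $\mathbb R^n$ is convex if it is convex near every nonzero point.

*Proof.* For the first item, restrict the function to a line, add $\epsilon s^2$ and subtract any affine function. By the touching condition, the result has no local maximum. Hence the restriction plus $\epsilon s^2$ lies below its chords, and we let $\epsilon\to0$. The second item is the convexity of the perspective of a convex function. For the third, the function is convex on every line that misses the origin, and hence on all lines by continuity. ∎

### 2.2. Legendre pairs

For a differentiable function $g$, we denote the Bregman distance by
$$D_g(x',x):=g(x')-g(x)-\langle\nabla g(x),x'-x\rangle .$$
It is linear in $g$, is nonnegative if $g$ is convex, and satisfies
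$$D_g(x',x)+D_g(x,x')=\langle\nabla g(x')-\nabla g(x),x'-x\rangle. \tag{2}$$

**Definition 4 (Legendre pair).** Let $P\subset\mathbb R^m$ be compact and convex with nonempty interior $P^\circ$. Let $f:P\to\mathbb R$ be convex and lower semicontinuous. Assume that $f$ is $C^1$ and strictly convex in $P^\circ$, and that $|\nabla f|\to\infty$ at $\partial P$. Setting
$$g(x):=\max_{y\in P}\big(\langle x,y\rangle-f(y)\big),$$
we call $(f,g)$ a *Legendre pair*.

By [Roc70, Theorem 26.5], $g$ is $C^1$ and strictly convex, and $\nabla f:P^\circ\to\mathbb R^m$ is a homeomorphism with inverse $\nabla g$. For $x=\nabla f(y)$ and $x'=\nabla f(y')$, we have
$$D_g(x',x)=D_f(y,y'). \tag{3}$$
If $f$ is $C^2$ with positive definite Hessian, then $g$ is $C^2$ and $\nabla^2g(x)=(\nabla^2f(y))^{-1}$.

Every smooth, strictly convex body $A$ with interior points determines a Legendre pair. Here $P$ is the projection of $A$ onto $\mathbb R^m$, and
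$$f(y)=\min\{z:(y,z)\in A\},\qquad g(x)=h_A(x,-1).$$

## 3. Ridges and Rigidity

### 3.1. Definitions and basic properties

**Definition 5 (Ridge).** Let $(f,g)$ be a Legendre pair, let $O\subseteq P^\circ$ be open, and let $q\in(1,2)$. A hyperplane $H\subset\mathbb R^m$ with unit normal $t$ is a *ridge* of $f$ in $O$ if there is $\kappa>0$ such that
$$D_f(y',y)\ge\kappa\,|\langle t,y'-y\rangle|^q\qquad\text{for all }y\in H\cap O,\ y'\in O .$$

Since $q<2$, the graph of $f$ is infinitely curved across a ridge. One function can have a dense set of ridges. To produce them, fix a dense sequence $(t_k,c_k)_{k\ge1}$ in $S^{m-1}\times\mathbb R$, put $H_k:=\{y:\langle t_k,y\rangle=c_k\}$, and define
$$\Phi(y):=\sum_{k\ge1}a_k\,|\langle t_k,y\rangle-c_k|^q,\qquad a_k:=2^{-k}(1+|c_k|)^{-2}.$$

**Lemma 6.** The function $\Phi$ is convex and $C^1$, its gradient is $(q-1)$-Hölder, and
$$D_\Phi(y',y)\ge a_k\,|\langle t_k,y'-y\rangle|^q\qquad\text{for all }y\in H_k,\ y'\in\mathbb R^m. \tag{4}$$

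*Proof.* The series and its termwise gradient converge locally uniformly, and the derivative of $|s|^q$ is $(q-1)$-Hölder on $\mathbb R$. Every term is convex. For $y\in H_k$, the Bregman distance of the $k$-th term equals the right-hand side of (4). ∎

### 3.2. The rigidity criterion

An edge of a polytope can only be parallel to the corresponding edge of a summand, and this makes triangles rigid [She63]. Ridges have a similar effect, although the graph contains no segments.

**Proposition 7 (Rigidity).** Let $(f,g)$ be a Legendre pair such that every $H_k$ is a ridge of $f$ in $O$. Let $v:\mathbb R^m\to\mathbb R$ be such that $v$ and $g-v$ are convex. Then, for every connected open set $X\subseteq\nabla f(O)$, there is $\lambda\in\mathbb R$ such that $v-\lambda g$ is affine on $X$.

*Proof.* By Proposition 2, $v$ is $C^1$, and the hypothesis gives $0\le D_v\le D_g$. Fix an open ball $Y$ with $\bar Y\subset O$, and consider the continuous map
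$$G:=\nabla v\circ\nabla f\qquad\text{on }Y.$$

**Step 1.** Let $H$ be a ridge with unit normal $t$, and put $p:=q/(q-1)>2$. We claim that, for all small $|s|$,
$$D_g(x+st,x)\le C|s|^p\qquad\text{whenever }x=\nabla f(y),\ y\in H\cap Y, \tag{5}$$
with $C$ independent of $y$ and $s$.

If $|s|$ is small, uniformly in $y$, then $y':=\nabla g(x+st)$ belongs to $O$. Put $\tau:=\langle t,y'-y\rangle$. By (2), (3) and Young's inequality,
$$D_g(x+st,x)=s\tau-D_f(y',y)\le |s||\tau|-\kappa|\tau|^q\le C|s|^p .$$

**Step 2.** We show that $\langle t,G\rangle$ is constant on $H\cap Y$.

Take $y,y'\in H\cap Y$, and let $y=y_0,y_1,\dots,y_N=y'$ be equally spaced points on the segment joining them. Put $x_i:=\nabla f(y_i)$. Expanding the definitions gives
$$D_v(x_i+st,x_{i+1})=D_v(x_i+st,x_i)+D_v(x_i,x_{i+1})-s\langle t,G(y_{i+1})-G(y_i)\rangle .$$
The left-hand side is nonnegative. Using $D_v\le D_g$, (5) and (2), we obtain
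$$s\langle t,G(y_{i+1})-G(y_i)\rangle\le C|s|^p+\langle y_{i+1}-y_i,\,x_{i+1}-x_i\rangle .$$
Since $y_{i+1}-y_i=(y'-y)/N$, the sum over $i$ telescopes:
$$s\langle t,G(y')-G(y)\rangle\le CN|s|^p+\frac1N\langle y'-y,\nabla f(y')-\nabla f(y)\rangle .$$
Choosing $s=\pm N^{-2/p}$, we get $|\langle t,G(y')-G(y)\rangle|\le C'N^{2/p-1}$, with $C'$ independent of $N$. This tends to zero as $N\to\infty$.

**Step 3.** Let $y\ne y'$ be any points of $Y$, and let $t$ be a unit vector orthogonal to $y'-y$. Choose a subsequence along which $(t_k,c_k)\to(t,\langle t,y\rangle)$. Apply Step 2 to the orthogonal projections of $y$ and $y'$ onto $H_k$ and pass to the limit. This gives $\langle t,G(y')-G(y)\rangle=0$. Therefore
$$G(y')-G(y)=\lambda(y,y')\,(y'-y)$$
for some number $\lambda(y,y')$.

Summing this identity around a nondegenerate triangle shows that its three sides have the same coefficient. Since $m\ge2$, any two pairs of points of $Y$ are connected by a chain of such triangles, so $\lambda$ is constant. Thus $G(y)=\lambda y+a$ on $Y$. Equivalently, $\nabla v=\lambda\nabla g+a$ on the connected open set $\nabla f(Y)$, where $v-\lambda g$ is therefore affine.

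Finally, $g$ is not affine on any open set. The coefficient $\lambda$ and the affine function are thus uniquely determined near each point of $X$. They are locally constant, and hence constant on $X$. ∎

**Remark 8.** The criterion also gives explicit indecomposable bodies. Let $F(y):=|y|^2+\Phi(y)$ and $\varrho>F(0)$, and consider the smooth, strictly convex body
$$A:=\{(y,z)\in\mathbb R^m\times\mathbb R: F(y)+z^2\le\varrho\}.$$
Its lower boundary is $f=-\sqrt{\varrho-F}$. The function $s\mapsto-\sqrt{\varrho-s}$ is convex, with derivative at least $(2\sqrt\varrho)^{-1}$ on $[0,\varrho)$. Hence $D_f\ge D_F/(2\sqrt\varrho)$, and every $H_k$ is a ridge of $f$ in $P^\circ$.

By Proposition 7 and symmetry, any summand $L$ of $A$ satisfies $\nabla h_L=\lambda_\pm\nabla h_A+a_\pm$ on the two open hemispheres $\{\pm u_n>0\}$. By continuity, both identities hold on the equator, where $\nabla h_A$ is not constant. So $\lambda_+=\lambda_-$ and $a_+=a_-$, and $A$ is indecomposable.

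## 4. A Density Result for Locally Rigid Summands

In this section, $K$ is a body of class $C^2_+$, and $r>0$ is such that $h_K-r|\cdot|$ is convex.

### 4.1. Definitions and the main result

For a differentiable homogeneous function $h$, put
$$Q_h(u,u'):=\langle\nabla h(u)-\nabla h(u'),u-u'\rangle,\qquad u,u'\in S^{n-1}.$$
Fix $\beta>2$ and $0\le c\le2^{-\beta}r$. Let $\mathcal C$ be the set of convex homogeneous $C^1$ functions $h$ such that
$$Q_h(u,u')\ge c\,|u-u'|^\beta\qquad\text{for all }u,u'\in S^{n-1}. \tag{6}$$
Condition (6) is void for $c=0$. We allow $c>0$ only to control the regularity of the summands.

The set $\mathcal C$ is convex and rotation invariant. It is stable under the addition of convex homogeneous $C^1$ functions. Since $Q_{|\cdot|}(u,u')=|u-u'|^2$ and $|u-u'|\le2$, it contains $\frac12h_K-\frac r4|\cdot|$.

For a convex body $A$, write $\psi_A:=h_A-\frac12h_K$, and define
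$$\mathcal X^0:=\big\{A:\ \tfrac12h_K+\psi_A\in\mathcal C\ \text{ and }\ \tfrac12h_K-\psi_A\in\mathcal C\big\}.$$
If $K=-K$, we also let $\mathcal X^{1}$ and $\mathcal X^{-1}$ be the subsets of $\mathcal X^0$ on which $\psi_A$ is even and odd, respectively. For $c=0$, these three spaces consist of

- all summands of $K$,
- all summands with $A=-A$,
- all convex bodies with $A+(-A)=K$.

By Proposition 2, each $\mathcal X^\sigma$ is a complete metric space containing $\frac12K$. The map $A\mapsto K\ominus A$ changes the sign of $\psi_A$, so it is an isometry of $\mathcal X^\sigma$ onto itself.

We first move away from the constraints, using the standard regularization by rotations.

**Lemma 9.** The bodies $A$ of class $C^2_+$ such that
$$\tfrac12h_K\pm\psi_A-\eta|\cdot|\in\mathcal C\qquad\text{for some }\eta>0 \tag{7}$$
are dense in $\mathcal X^\sigma$.

*Proof.* Let $\psi$ correspond to a body in $\mathcal X^\sigma$. Let $\mu$ be a probability measure on $SO(n)$ with a smooth density supported near the identity, and write $h^\mu(u):=\int h(\rho u)\,d\mu(\rho)$. Then $\psi^\mu$ is smooth and has the same parity as $\psi$.

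For $\theta\in(0,1)$ and $\eta:=\theta r/8$, we have
$$\tfrac12h_K\pm(1-\theta)\psi^\mu-\eta|\cdot|
=(1-\theta)\big(\tfrac12h_K\pm\psi\big)^\mu+\theta\big(\tfrac12h_K-\tfrac r4|\cdot|\big)+\Big[\eta|\cdot|+\tfrac{1-\theta}2(h_K-h_K^\mu)\Big].$$
The first two terms form a convex combination of elements of $\mathcal C$. As the support of $\mu$ shrinks, $h_K^\mu\to h_K$ in $C^2$ near the sphere, so the bracket is eventually convex. Thus $\frac12h_K+(1-\theta)\psi^\mu$ is the support function of a $C^2_+$ body in $\mathcal X^\sigma$ that satisfies (7). It is as close as we wish to the original body. ∎

By a *cap* we mean an open geodesic ball in $S^{n-1}$ of radius less than $\pi/2$.

**Definition 10 (Local rigidity).** A convex body $A$ is *rigid on the cap* $V$ if, for every summand $L$ of $A$, there are $\lambda\in\mathbb R$ and $a\in\mathbb R^n$ such that $h_L=\lambda h_A+\langle a,\cdot\rangle$ on $V$.

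**Theorem 11.** For every cap $V$, the bodies that are rigid on $V$ are dense in $\mathcal X^\sigma$.

### 4.2. Proof of Theorem 11

By Lemma 9, it suffices to approximate a body $A\in\mathcal X^\sigma$ of class $C^2_+$ that satisfies (7). We shall add a small multiple of $\Phi$ to a piece of its boundary. This creates ridges while increasing the radii of curvature only slightly, so that the new body is still a summand of $K$.

**Step 1.** We fix the notation. After a rotation, $V$ is the radial projection of $B_R\times\{-1\}$ onto the sphere, where $B_R\subset\mathbb R^m$ is an open ball centred at the origin.

Let $(f,g)$ be the Legendre pair of $A$. Since $\nabla^2h_A$ is homogeneous of degree $-1$, there is $M$ such that $\nabla^2g\le MI$ on $\mathbb R^m$. Consequently, $\nabla^2f\ge M^{-1}I$ on $P^\circ$.

Choose an open set $O$ with $\nabla g(\bar B_R)\subset O$ and $\bar O\subset P^\circ$. Choose $\chi\in C_c^\infty(P^\circ)$ with $0\le\chi\le1$ and $\chi=1$ on $O$. Put
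$$Z:=\operatorname{supp}\chi,\qquad X_0:=\nabla f(Z).$$
Let $\Sigma$ be the radial projection of $X_0\times\{-1\}$ onto the sphere. It is a compact subset of the open lower hemisphere.

Finally, choose the exponent $q\in(1,2)$ in the definition of $\Phi$ so that
$$\gamma:=\frac2{q-1}<\beta .$$
Below, $\epsilon>0$ is small, and all constants are independent of $\epsilon$.

**Step 2.** We perturb $f$. For $w\in P$, let $T_w$ be the affine function tangent to $\Phi$ at $w$, and set
$$f_\epsilon:=f+\epsilon\chi\Phi,\qquad f_{\epsilon,w}:=f+\epsilon\chi T_w .$$
Then $f_{\epsilon,w}\le f_\epsilon$, with equality at $w$.

The Hessians of $\chi T_w$ are bounded uniformly in $w$, so $\nabla^2f_{\epsilon,w}\ge(2M)^{-1}I$ for small $\epsilon$. Since $f_\epsilon=\max_wf_{\epsilon,w}$, the function $f_\epsilon-|\cdot|^2/(4M)$ is convex. Therefore
$$\langle\nabla f_\epsilon(y)-\nabla f_\epsilon(y'),y-y'\rangle\ge\frac{|y-y'|^2}{2M}\qquad\text{for }y,y'\in P^\circ. \tag{8}$$
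All these functions coincide with $f$ near $\partial P$. They therefore determine Legendre pairs $(f_\epsilon,g_\epsilon)$ and $(f_{\epsilon,w},g_{\epsilon,w})$.

**Step 3.** We estimate $\varphi:=g_\epsilon-g$.

Outside $Z$ we have $f_\epsilon=f$. Hence $\varphi=0$ outside $X_0$, and $\nabla g_\epsilon(X_0)=Z$. Moreover, $|\varphi|\le\epsilon\max(\chi\Phi)$. If $y=\nabla g_\epsilon(x)$, then
$$y=\nabla g\big(x-\epsilon\nabla(\chi\Phi)(y)\big),$$
and $\nabla g$ is $M$-Lipschitz. We conclude that
$$|\varphi|+|\nabla\varphi|\le C\epsilon . \tag{9}$$

Let $b(x):=\sqrt{1+|x|^2}$. We claim that
$$\eta b-\varphi\ \text{ is convex for small }\epsilon. \tag{10}$$
Near any point outside $X_0$, this function equals $\eta b$. Now let $x\in X_0$ and $y:=\nabla g_\epsilon(x)\in Z$. Since $f_{\epsilon,y}$ touches $f_\epsilon$ from below at $y$, the $C^2$ function $g_{\epsilon,y}$ touches $g_\epsilon$ from above at $x$. We have
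$$\nabla^2g_{\epsilon,y}(x)=\big(\nabla^2f(y)+O(\epsilon)\big)^{-1},\qquad \nabla^2g(x)=\big(\nabla^2f(\nabla g(x))\big)^{-1}.$$
By (9) and the uniform continuity of $\nabla^2f$ on $Z$, the difference of these matrices tends to zero as $\epsilon\to0$, uniformly in $x\in X_0$.

On the other hand, $\nabla^2b$ is uniformly positive definite on $X_0$. So, for small $\epsilon$, the function $\eta b-(g_{\epsilon,y}-g)$ has nonnegative Hessian at $x$. It touches $\eta b-\varphi$ from below there, and (10) follows from Lemma 3.

**Step 4.** We return to support functions. Let $\hat\varphi$ be the homogeneous function with $\hat\varphi(x,-1)=\varphi(x)$ and $\hat\varphi=0$ on $\{u_n\ge0\}$. It is $C^1$, it vanishes on $S^{n-1}\setminus\Sigma$, and by (9),
$$|\hat\varphi|+|\nabla\hat\varphi|\le C\epsilon\qquad\text{on }S^{n-1}. \tag{11}$$
Define
$$k_\pm:=\tfrac12h_K\pm(\psi_A+\hat\varphi).$$
By (10) and Lemma 3, the function $\eta|\cdot|-\hat\varphi$ is convex. Together with (7), this gives
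$$k_-=\big(\tfrac12h_K-\psi_A-\eta|\cdot|\big)+\big(\eta|\cdot|-\hat\varphi\big)\in\mathcal C .$$
The function $k_+=h_A+\hat\varphi$ is also convex by Lemma 3. Indeed, $k_+(x,-1)=g_\epsilon(x)$, and $k_+=h_A$ away from the cone over $\Sigma$.

**Step 5.** We find $\delta>0$, independent of $\epsilon$, such that $k_+$ satisfies (6) whenever $|u-u'|\le\delta$.

Let $\Sigma'$ be a compact neighbourhood of $\Sigma$ in the open lower hemisphere. Take $u,u'\in\Sigma'$, and write them as positive multiples of $(x,-1)$ and $(x',-1)$. Put $y:=\nabla g_\epsilon(x)$ and $y':=\nabla g_\epsilon(x')$.

By homogeneity, $D_{k_+}(u',u)=|u'_n|\,D_{g_\epsilon}(x',x)$. Hence (2) and (8) give
$$Q_{k_+}(u,u')\ge\min(|u_n|,|u_n'|)\,\langle y-y',x-x'\rangle\ge c_1|y-y'|^2$$
for some $c_1>0$.

The points $y,y'$ lie in a fixed compact subset of $P^\circ$. On this set, $\nabla f_\epsilon$ is $(q-1)$-Hölder uniformly in $\epsilon$, by Lemma 6. Thus
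$$|u-u'|\le|x-x'|\le C|y-y'|^{q-1},$$
and consequently $Q_{k_+}(u,u')\ge c_2|u-u'|^\gamma$ for some $c_2>0$.

Since $\gamma<\beta$, we can choose $\delta$ with $c\,\delta^{\beta-\gamma}\le c_2$. We also take $\delta$ smaller than the distances from $\Sigma$ to $S^{n-1}\setminus\Sigma'$ and to $-\Sigma$. If $|u-u'|\le\delta$, then either both points lie in $\Sigma'$, or both lie outside $\Sigma$. In the first case, (6) follows from the estimate just proved. In the second, it holds because $Q_{k_+}(u,u')=Q_{h_A}(u,u')$.

**Step 6.** We construct the approximating body. Put
$$\psi_\epsilon(u):=\psi_A(u)+\hat\varphi(u)+\sigma\hat\varphi(-u).$$
For $\sigma=\pm1$, this function has the required parity. We claim that $\frac12h_K\pm\psi_\epsilon\in\mathcal C$ for small $\epsilon$.

If $\sigma=0$, these two functions are $k_\pm$. If $\sigma=\pm1$, they coincide

- with $k_\pm$ away from the cone over $-\Sigma$,
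- with $u\mapsto k_{\pm\sigma}(-u)$ away from the cone over $\Sigma$.

In all cases they are convex, by Step 4 and Lemma 3. Two unit vectors at distance at most $\delta$ either both avoid $\Sigma$ or both avoid $-\Sigma$. So Steps 4 and 5 give (6) for such pairs.

For $|u-u'|>\delta$, we use (7) and (11) to get
$$Q_{\frac12h_K\pm\psi_\epsilon}(u,u')\ge c|u-u'|^\beta+\eta|u-u'|^2-C\epsilon|u-u'| .$$
This implies (6) as soon as $C\epsilon\le\eta\delta$, which proves the claim.

Thus $\frac12h_K+\psi_\epsilon$ is the support function of a body $A_\epsilon\in\mathcal X^\sigma$. By (11), $A_\epsilon\to A$ as $\epsilon\to0$.

**Step 7.** It remains to show that $A_\epsilon$ is rigid on $V$.

Since $\chi=1$ on $O$, we have
$$D_{f_\epsilon}=D_f+\epsilon D_\Phi\ge\epsilon D_\Phi\qquad\text{on }O\times O.$$
By (4), every $H_k$ is a ridge of $f_\epsilon$ in $O$. By (9), $B_R\subset\nabla f_\epsilon(O)$ for small $\epsilon$.

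Let $L$ be a summand of $A_\epsilon$, and put $v(x):=h_L(x,-1)$. Since $h_{A_\epsilon}(x,-1)=g_\epsilon(x)$, both $v$ and $g_\epsilon-v$ are convex. Proposition 7 gives $\lambda$ such that $v-\lambda g_\epsilon$ is affine on $B_R$. By homogeneity, $h_L-\lambda h_{A_\epsilon}$ is linear on the cone over $V$. This concludes the proof. ∎

## 5. Indecomposable Summands

A subset of a complete metric space is *residual* if it contains a countable intersection of dense open sets. Residual sets are dense, by Baire's theorem. We follow the usual category arguments for smoothness [Kle59, Gru77] and indecomposability [Sch14, Section 3.2], with Theorem 11 in place of approximation by simplicial polytopes.

**Theorem 12 (Decomposition of smooth bodies).** Let $n\ge3$ and let $K\subset\mathbb R^n$ be a convex body of class $C^2_+$. Call a summand $A$ of $K$ *good* if both $A$ and $K\ominus A$ are smooth, strictly convex and indecomposable.

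1. Good summands are residual among all summands of $K$. In particular, $K$ is the sum of two indecomposable convex bodies.
2. If $K=-K$, good summands are also residual among the summands with $A=-A$, and among the convex bodies with $A+(-A)=K$.
3. For every $\alpha\in(0,1)$, each of these classes contains a good summand $A$ such that $A$ and $K\ominus A$ have boundaries of class $C^{1,\alpha}$.

*Proof.* We show that good summands are residual in $\mathcal X^\sigma$, for all admissible $\beta$, $c$ and $\sigma$.

**Step 1.** For $j\ge1$, let $\mathcal E_j$ be the set of $A\in\mathcal X^\sigma$ such that $\nabla h_A(u)=\nabla h_A(u')$ for some unit vectors with $|u-u'|\ge1/j$. This set is closed by Proposition 2. It contains no body of class $C^2_+$, so it is nowhere dense by Lemma 9.

For a cap $V$, let $\mathcal D_{V,j}$ be the set of $A\in\mathcal X^\sigma$ that have a summand $L\ni0$ with
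$$\sup_V\big|h_L-\lambda h_A-\langle a,\cdot\rangle\big|\ge\frac1j\qquad\text{for all }\lambda\in\mathbb R,\ a\in\mathbb R^n. \tag{12}$$
This set is also closed. Indeed, let $A_i\to A$, with corresponding summands $L_i$. The $L_i$ contain the origin and have diameter at most that of $K$, so a subsequence converges to a body $L$. Both the convexity of $h_{A_i}-h_{L_i}$ and (12) pass to the limit.

Finite-dimensional spaces of functions are closed, so $A$ is rigid on $V$ if and only if it belongs to no $\mathcal D_{V,j}$. By Theorem 11, each $\mathcal D_{V,j}$ is nowhere dense.

**Step 2.** Cover the sphere by finitely many caps $V_1,\dots,V_\ell$. Let $\mathcal G$ be the complement in $\mathcal X^\sigma$ of all the sets $\mathcal E_j$ and $\mathcal D_{V_i,j}$. By Step 1, $\mathcal G$ is residual.

Let $A\in\mathcal G$. Then $\nabla h_A$ is injective on the sphere. Hence $A$ is smooth and strictly convex, and $h_A$ is not linear on any open set.

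If $L$ is a summand of $A$, then $h_L=\lambda_ih_A+\langle a_i,\cdot\rangle$ on each $V_i$. The pairs $(\lambda_i,a_i)$ must agree on overlapping caps, so they all agree, because the sphere is connected. Comparing the widths of $L$ and $A$ shows that the common coefficient $\lambda$ is nonnegative. Thus $L=\lambda A+a$, and $A$ is indecomposable.

The image of $\mathcal G$ under the isometry $A\mapsto K\ominus A$ is residual as well. Its intersection with $\mathcal G$ is a residual set of good summands.

**Step 3.** Taking $c=0$ proves the first two assertions. For the third, take $\beta=1+1/\alpha$ and $c=2^{-\beta}r$. Then (6) implies
$$|\nabla h(u)-\nabla h(u')|\ge c\,|u-u'|^{1/\alpha}$$
for the support functions of both $A$ and $K\ominus A$. Their Gauss maps are therefore $\alpha$-Hölder, so their boundaries are of class $C^{1,\alpha}$. ∎

Applying the second assertion to the unit ball, and recalling that support functions of origin-symmetric bodies with interior points are norms, we obtain the following.

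**Corollary 13.** Let $n\ge3$.

1. Indecomposable bodies are residual among the convex bodies of constant width $2$ in $\mathbb R^n$. In particular, the unit ball equals $A+(-A)$ for an indecomposable body $A$.
2. The Euclidean norm on $\mathbb R^n$ is the sum of two norms, each of which spans an extreme ray of the cone of seminorms.

**Remark 14 (Sharpness).** Theorem 12 is optimal in the following respects.

1. *The number of summands.* A body $K$ of class $C^2_+$ is decomposable. If $\zeta\neq0$ is a smooth homogeneous function supported over a cap, then $\frac12h_K\pm\epsilon\zeta$ are convex for small $\epsilon$, and they are not support functions of homothets of $K$.
2. *The dimension.* The theorem fails for $n=2$, where finite sums of indecomposable bodies are polygons.
3. *The regularity.* One cannot take $\alpha=1$. By Blaschke's rolling theorem, a body with $C^{1,1}$ boundary has a ball of positive radius as a summand. If it were indecomposable, it would be a ball, contrary to the first item.

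Some assumption on $K$ is also necessary. The summands of a cube are boxes with edges parallel to those of the cube, so (1) requires $n$ terms in that case. We do not know whether two terms suffice for every convex body with $C^{1,1}$ boundary.

## References

[BS15] I. Bárány and R. Schneider, Typical curvature behaviour of bodies of constant width, *Adv. Math.* 272 (2015), 308–329.

[Bro78] E. M. Bronshtein, Extremal convex functions, *Siberian Math. J.* 19 (1978), 6–12.

[Gal54] D. Gale, Irreducible convex sets, *Proc. Internat. Congr. Math., Amsterdam 1954*, vol. 2, 217–218.

[Gru77] P. M. Gruber, Die meisten konvexen Körper sind glatt, aber nicht zu glatt, *Math. Ann.* 229 (1977), 259–266.

[Hyn25] R. Hynd, On extreme constant width bodies in $\mathbb R^3$, arXiv:2501.16940 (2025).

[Joh74] S. Johansen, The extremal convex functions, *Math. Scand.* 34 (1974), 61–68.

[Kal82] M. Kallay, Indecomposable polytopes, *Israel J. Math.* 41 (1982), 235–243.

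[Kle59] V. Klee, Some new results on smoothness and rotundity in normed linear spaces, *Math. Ann.* 139 (1959), 51–63.

[Mey72] W. Meyer, Decomposing plane convex bodies, *Arch. Math.* 23 (1972), 534–536.

[Roc70] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[Sal72] G. T. Sallee, Minkowski decomposition of convex sets, *Israel J. Math.* 12 (1972), 266–276.

[Sch14] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[She63] G. C. Shephard, Decomposable convex polyhedra, *Mathematika* 10 (1963), 89–95.

[Sil73] R. Silverman, Decomposition of plane convex sets, I, *Pacific J. Math.* 47 (1973), 521–530.
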